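\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\diam}{diam}

\title{The Load Spectrum of a Preferential Attachment Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random graph on $n$ vertices in which each new vertex
sends $m\geq2$ edges to earlier ones, favouring a vertex in proportion
to its degree plus a constant $\delta>-m$. One unit of traffic is sent
along shortest paths from every vertex to every other. We show that,
for $k=n^{1-a+o(1)}$ with $0<a\leq1$, the $k$th largest load
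(betweenness) of a vertex or of an edge is $n^{F(a)+o(1)}$, for an
explicit function $F$. When $\delta>0$ this function is strictly
concave, so the loads obey no single power law, and the maximum load
is polynomially smaller than $n^2$. For the Barab\'asi--Albert graph,
where $\delta=0$, and also for $\delta<0$, we have $F(a)=1+a$. The load
exponent is then $2$ and not the conjectured $2.2$. Bollob\'as and
Riordan~\cite{BR04} obtained the exponent $2$ for $m=1$, when the graph
is a tree.
\end{abstract}

\section{Introduction}
Much of the interest in large networks comes from the traffic that
they carry. The usual measure of the traffic at a vertex $v$ is its
\emph{betweenness}~\cite{Freeman},
\[
b(v)=\sum_{u\neq u'}
\frac{\text{number of shortest paths from $u$ to $u'$ with inner vertex $v$}}
{\text{number of shortest paths from $u$ to $u'$}}.
\]
The betweenness of an edge is defined similarly. The largest
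betweenness governs the onset of congestion under shortest path
routing~\cite{Sreenivasan}.

Other ways of sharing traffic between shortest paths are also in use.
For instance, in~\cite{Goh01} it is divided equally at each branching
point. Our results cover all of these conventions, and we use the word
\emph{load} for any of them.

A network is said to have \emph{load exponent} $\zeta$ if its loads
follow a power law with density proportional to $x^{-\zeta}$. We work
on the logarithmic scale and take this to mean that the $k$th largest
load is $n^{1+o(1)}(n/k)^{1/(\zeta-1)}$. The value of $\zeta$ for the
Barab\'asi--Albert model~\cite{BA} and its generalisations has been
disputed since 2001. Let $\tau$ be the exponent of the degree
distribution. From simulations of static and growing networks, Goh,
Kahng and Kim~\cite{Goh01} conjectured that $\zeta$ has a universal
value close to $2.2$ for $2<\tau\leq3$. They reported larger values for
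$\tau>3$. Barth\'elemy~\cite{Barthelemy} argued against universality,
and the reply~\cite{Goh03} left the question open. Narayan and
Saniee~\cite{NS} later deduced from a scaling hypothesis that, in a
preferential attachment graph, a vertex of degree $d$ has load about
$nd^{\tau-1}$. This would give $\zeta=2$ independently of $\tau$.

For the Barab\'asi--Albert tree, the value $\zeta=2$ was predicted
in~\cite{SAK} and proved by Bollob\'as and Riordan~\cite{BR04}. Edge
loads in trees were computed in~\cite{Fekete}. In a tree the load at a
vertex is determined by the sizes of its branches, whereas in a graph
with cycles one must decide which of many competing paths is shortest.
For such graphs Akella et al.~\cite{Akella} argued that the maximum
edge load exceeds $n$ by a power of $n$. We know of no earlier rigorous
determination of the load exponent, or of the exponent of the maximum
load, for a preferential attachment graph with cycles.

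We consider the model in which each new vertex brings $m\geq2$ edges
and the attractiveness is $\delta>-m$, so that $\tau=3+\delta/m$. Our
main result is that, for $0<a\leq1$ and $k=n^{1-a+o(1)}$, the $k$th
largest vertex load, the $k$th largest edge load and the betweenness of
the $k$th vertex to arrive are all $n^{F(a)+o(1)}$ with probability
tending to one. The function $F$ is given in~\eqref{eq:F}. For $\tau>3$
it is strictly concave and depends on $m$ as well as on $\tau$. Hence
there is no load exponent, and the scaling law of~\cite{NS} fails. For
$\tau\leq3$, which includes the Barab\'asi--Albert graph, $F(a)=1+a$
and that law is correct up to a factor $n^{o(1)}$.

The main tool comes from the work of Eggemann and Noble~\cite{EN} on
the clustering coefficient. Extending a calculation of Bollob\'as and
Riordan~\cite{BR03}, they used a martingale built from rising
factorials of the degrees to find the exact probability that a given
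labelled forest appears. They applied it to forests with at most three
edges. We start the martingale at a late time and apply it to subgraphs
of logarithmic size, in order to count the paths through a vertex that
have no shortcut.

Section~\ref{sec:model} defines the model and the function $F$, and
states the one external result that we need. Section~\ref{sec:sub}
gives the probability that a subgraph appears. In
Section~\ref{sec:exp} we find large families of paths that are unlikely
to have shortcuts. Section~\ref{sec:conc} contains two concentration
results, one for each direction of the estimate. The main theorem is
stated and proved in Section~\ref{sec:final}.

\section{The model}\label{sec:model}
Fix an integer $m\geq2$ and a real number $\delta>-m$, and put
\[
\alpha=m+\delta,\qquad D=2m+\delta,\qquad \gamma=m/D=1/(\tau-1).
\]
The graph $G_n$ has vertex set $[n]=\{1,\ldots,n\}$. We start from
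$G_2$, which has $m$ edges with tail $2$ and head $1$. For $t\geq3$,
vertex $t$ is added together with $m$ edges having tail $t$, whose heads
are chosen one at a time. We say that the $j$th of these edges fills
the \emph{slot} $s=(t,j)$. Its head is $v<t$ with probability
$(d(v)+\delta)/N_s$, where $d(v)$ is the current degree of $v$ and
\[
N_s=2m(t-2)+j-1+\delta(t-1)=Dt+O(1).
\]
Note that $N_s\geq2\alpha$. We write $d_t(v)$ for the degree of $v$ in
$G_t$.

Paths and distances ignore the directions of edges. A \emph{geodesic}
is a shortest path, and paths using different parallel edges are
different. A \emph{routing} assigns to each ordered pair of distinct
vertices a probability distribution on the geodesics joining them. The
\emph{load} $b(v)$ is the expected number of pairs whose path has $v$
as an inner vertex. The load $b(e)$ is the expected number whose path
uses the edge $e$. A rule giving a routing on every connected graph is
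\emph{invariant} if it commutes with isomorphisms. Both rules mentioned
in the introduction are invariant.

An event holds \emph{whp} if its probability tends to one as
$n\to\infty$. Implicit constants may depend on $m$, $\delta$ and any
other parameter that has been fixed.

Suppose that $\delta>0$, so that $\gamma<1/2$. For
$\gamma<\theta<1-\gamma$, let
\begin{gather*}
\chi_{--}=\chi_{++}=m\alpha,\qquad \chi_{-+}=\alpha(\alpha+1),\qquad
\chi_{+-}=m(m-1),\\
g_-(\theta)=\frac1{\alpha-D\theta},\qquad g_+(\theta)=\frac1{D\theta-m}.
\end{gather*}
Let $M(\theta)$ be the positive $2\times2$ matrix with entries
$\chi_{\sigma\sigma'}g_{\sigma'}(\theta)$, where
$\sigma,\sigma'\in\{-,+\}$. With $\psi=(\alpha-D\theta)(D\theta-m)$, its
trace is $m\alpha\delta/\psi$ and its determinant is
$m\alpha(\delta+1)/\psi$. So its largest eigenvalue is
\begin{equation}\label{eq:lambda}
\lambda(\theta)=\frac{m\alpha\delta+\sqrt{(m\alpha\delta)^2-4m\alpha(\delta+1)\psi}}{2\psi}.
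\end{equation}
Let
\[
\nu=\lambda(1/2)=\frac{2m\alpha+2\sqrt{m(m-1)\alpha(\alpha+1)}}{\delta}>1.
\]
This constant was identified in~\cite{HHR} as the reciprocal of the
percolation threshold. For $0\leq a\leq1$ we define
\begin{equation}\label{eq:F}
F(a)=\begin{cases}
\displaystyle\min_{\gamma<\theta<1-\gamma}
\left(2a\theta+\frac{\log\lambda(\theta)}{\log\nu}\right)&\text{if }\delta>0,\\[3mm]
1+a&\text{if }\delta\leq0.
\end{cases}
\end{equation}

\begin{lemma}\label{le:F}
Let $\delta>0$. The minimum in~\eqref{eq:F} is attained, and every
minimiser satisfies $\theta\leq1/2$ and
$(\log\lambda)'(\theta)=-2a\log\nu$. The function $F$ is continuous,
strictly increasing and strictly concave. Moreover $F(0)=F'(0)=1$, and
$1+2\gamma a<F(a)<1+a$ for $a>0$.
\end{lemma}
\begin{proof}
The right side of~\eqref{eq:lambda} is strictly decreasing in $\psi$,
and $\psi$ is largest at $\theta=1/2$. So the smooth function
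$\Lambda=\log\lambda/\log\nu$ has its unique minimum $\Lambda(1/2)=1$,
and it tends to infinity at both ends of the interval. Hence a
minimiser $\theta_a$ exists, is at most $1/2$, and satisfies
$\Lambda'(\theta_a)=-2a$. In particular $1/2$ is not a minimiser when
$a>0$, which gives $F(a)<1+a$. The lower bound on $F(a)$ follows from
$\theta_a>\gamma$.

As a minimum of affine functions with slopes in $(2\gamma,1]$, the
function $F$ is continuous, concave and strictly increasing. If it were
affine on an interval, then a minimiser for an inner point would be a
minimiser throughout the interval, contradicting
$\Lambda'(\theta_a)=-2a$. Finally $\Lambda(\theta_a)\leq1+a$ forces
$\theta_a\to1/2$ as $a\to0$, and $2\theta_a\leq(F(a)-1)/a\leq1$.
\end{proof}

The following result is due to Du, Gong, Li and
Zhu~\cite[Theorem~1.1]{DGLZ}, who work with exactly this model and
build on~\cite{HZ}. We use it only for the upper bound when $\delta>0$.

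\begin{theorem}\label{th:diam}
If $m\geq2$ and $\delta>0$, then $\diam(G_n)/\log_\nu n\to1$ in
probability.
\end{theorem}

\section{Subgraphs of $\mathbf{G_n}$}\label{sec:sub}
A \emph{possible edge} consists of a slot $(t,j)$, with $2\leq t\leq n$
and $j\in[m]$, and a head $v<t$. A \emph{possible graph} $S$ is a set
of possible edges with distinct slots. Let $d_S^{\ind}(v)$ be the
number of edges of $S$ with head $v$. For $s=(t,j)$, let $c_S(s)$ be
the number of edges of $S$ whose slot is later than $s$ and whose head
is less than $t$. Write $x^{(k)}=x(x+1)\cdots(x+k-1)$. For
$2\leq T\leq n$, let $w_T(v)=d_T(v)+\delta$ if $v\leq T$, and
$w_T(v)=\alpha$ otherwise.

\begin{lemma}\label{le:exact}
Let $S$ be a possible graph in which every tail exceeds $T$. Then
\[
\Pr(S\subset G_n\mid G_T)=\prod_v w_T(v)^{(d_S^{\ind}(v))}
\prod_{s\text{ used by }S}\frac1{N_s}
\prod_{s\text{ not used by }S}\left(1+\frac{c_S(s)}{N_s}\right),
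\]
where $s$ runs over the slots $(t,j)$ with $T<t\leq n$.
\end{lemma}
\begin{proof}
This is the argument of~\cite[Lemma~1]{EN}, started at time $T$. At any
stage of the process, let $w(v)$ be $\alpha$ plus the number of edges
so far with head $v$ and tail at least $3$. When the slot $(t,j)$ is
about to be filled, $w(v)=d(v)+\delta$ for all $v<t$. Let $R(v)$ be the
number of edges of $S$ with head $v$ whose slots have not yet been
filled. Let $X=\prod_vw(v)^{(R(v))}$ if all the other edges of $S$ have
appeared, and $X=0$ otherwise.

Let $s=(t,j)$ be the next slot. Suppose first that $S$ does not use
$s$. Choosing the head $v$ has probability $w(v)/N_s$ and multiplies
$X$ by $1+R(v)/w(v)$. So in conditional expectation $X$ is multiplied by
\[
1+\sum_{v<t}R(v)/N_s=1+c_S(s)/N_s.
\]
Now suppose that $S$ uses $s$, with head $v$. With probability
$w(v)/N_s$ the factor $w(v)^{(R(v))}$ becomes
$(w(v)+1)^{(R(v)-1)}=w(v)^{(R(v))}/w(v)$, and otherwise $X$ becomes
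zero. So in conditional expectation $X$ is multiplied by $1/N_s$.

At time $T$, the variable $X$ equals the first product in the lemma. At
time $n$ it is the indicator of $S\subset G_n$.
\end{proof}

To put this in a more usable form, let
\[
\kappa(x,y)=D^{-1}\max\{x,y\}^{\gamma-1}\min\{x,y\}^{-\gamma}.
\]
Define the \emph{weight} of $S$ and its \emph{conditional weight} by
\begin{align*}
\omega(S)&=\prod_v\alpha^{(d_S^{\ind}(v))}\prod_{t\to v}\kappa(t,v),\\
\omega_T(S)&=\prod_vw_T(v)^{(d_S^{\ind}(v))}\prod_{t\to v}\kappa(t,\max\{v,T\}),
\end{align*}
where $t\to v$ runs over the edges of $S$.

\begin{lemma}\label{le:weight}
The following hold uniformly over possible graphs $S$ with $O(\log n)$
edges and bounded in-degrees.
\begin{enumerate}
\item[(a)] If every tail exceeds $T$, then
\[
\Pr(S\subset G_n\mid G_T)=\omega_T(S)\exp\left(O((\log n)^2/T)\right).
\]
\item[(b)] $\Pr(S\subset G_n)\leq n^{o(1)}\omega(S)$.
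\end{enumerate}
\end{lemma}
\begin{proof}
Write $v_T=\max\{v,T\}$. Summing over all slots with tail greater than
$T$ and exchanging the order of summation gives
\begin{equation}\label{eq:csum}
\sum_s\frac{c_S(s)}{N_s}=\sum_{t\to v}\left(\gamma\log\frac t{v_T}+O(1/v_T)\right).
\end{equation}
The logarithm of the last product in Lemma~\ref{le:exact} is at most
this sum. It differs from the sum by $O(|S|^2/T)$, because
$\log(1+x)=x+O(x^2)$, $c_S(s)\leq|S|$ and only $|S|$ slots are omitted.
Since $1/N_s=(Dt)^{-1}e^{O(1/t)}$, part (a) follows.

For (b), discard the edges with tail $2$, which changes the weight by a
bounded factor, and take $T=2$. Using~\eqref{eq:csum} as an upper
bound, the probability is at most
$\omega(S)\exp(O(1+\sum_{t\to v}1/v))$. The in-degrees are bounded and
there are $O(\log n)$ edges, so $\sum_{t\to v}1/v=O(\log\log n)$.
\end{proof}

We often combine (b) with the following observation. Suppose that a
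possible graph with bounded in-degrees is the union of edge-disjoint
graphs $S$ and $S'$ having a bounded number of common vertices. Then
\begin{equation}\label{eq:glue}
\omega(S\cup S')=\Theta(\omega(S)\omega(S')).
\end{equation}

Call a vertex $v\leq T$ \emph{$T$-regular} if $w_T(v)$ is within a
factor $\log n$ of $(T/v)^\gamma$.

\begin{lemma}\label{le:regular}
Uniformly in $2\leq T\leq n$ and $v\leq T$, the vertex $v$ is
$T$-regular with probability $1-o(1)$.
\end{lemma}
\begin{proof}
We use the same martingale with a real exponent; compare~\cite{Mori}.
Fix $R>-\alpha$. At each slot $s$ with tail greater than $\max\{v,2\}$,
the expectation of $\Gamma(w(v)+R)/\Gamma(w(v))$ is multiplied by
$1+R/N_s$. Since $w(v)\geq\alpha$, this ratio of gamma functions is
$\Theta(w(v)^R)$. Hence $\E{w_T(v)^R}=\Theta((T/v)^{\gamma R})$. Now
apply Markov's inequality with $R=1$ and with $R=-\alpha/2$.
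\end{proof}

For $\delta\leq0$ a crude and standard bound on the diameter is enough.

\begin{lemma}\label{le:diam}
Whp $\diam(G_n)\leq20\log n$.
\end{lemma}
\begin{proof}
From any vertex, repeatedly following the edge in the first slot leads
to vertex $1$. Let $q=\lceil10\log n\rceil$. A path $x_0>\cdots>x_q$ of
this kind has weight at most $1/(x_1\cdots x_{q-1})$. These weights sum
to at most $n^2(1+\log n)^{q-1}/(q-1)!=O(n^{-10})$. By
Lemma~\ref{le:weight}(b), whp there is no such path.
\end{proof}

\section{Calculation of Expectations}\label{sec:exp}
By Lemma~\ref{le:weight}, the expected number of paths in a family is
controlled by their total weight. In this section we construct families
of large weight whose members, when present, are almost always the only
geodesics between their ends.

\subsection{Expected Number of Paths}
Let $x_0,\ldots,x_q$ be positive integers, consecutive ones being
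distinct, and let $\sigma_k$ be the sign of $x_k-x_{k-1}$. Put
\[
\pi(x_0,\ldots,x_q)=\prod_{k=1}^q\kappa(x_{k-1},x_k)\prod_{k=1}^{q-1}\chi_{\sigma_k\sigma_{k+1}}.
\]
If the $x_k$ are distinct members of $[n]$, then the possible paths
with this sequence of vertices have total weight
$\Theta(\pi(x_0,\ldots,x_q))$. Indeed, a vertex that is the tail of one
or two edges offers $m$ or $m(m-1)$ choices of slots, and one that is
the head of one or two edges contributes $\alpha$ or $\alpha(\alpha+1)$.

Let $W_q(x,y)$ be the total weight of the possible paths of length $q$
from $x$ to $y$. A path of length zero has weight one. Put $\nu_n=\nu$
if $\delta>0$, and $\nu_n=C_0\log n$ if $\delta=0$, where $C_0$ is a
large constant.

\begin{lemma}\label{le:paths}
The following hold uniformly in $q$, $x$ and $y$.
\begin{enumerate}
\item[(a)] If $\delta>0$ and $\gamma<\theta<1-\gamma$, then
$\sum_yW_q(x,y)(x/y)^\theta=O(\lambda(\theta)^q)$.
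\item[(b)] If $\delta\geq0$ and $q\geq1$, then
$W_q(x,y)=O(\nu_n^q/\sqrt{xy})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta>0$. Sum over all positive integers $y$ for which $y-x$ has
sign $\sigma$. Comparison with an integral gives
\begin{equation}\label{eq:step}
g_\sigma(\theta)\left(1-O(x^{\gamma+\theta-1})\right)\leq
\sum_y\kappa(x,y)(x/y)^\theta\leq g_\sigma(\theta).
\end{equation}
Applying the upper bound to $x_q,\ldots,x_1$ in turn, for each sequence
of signs, we obtain for $q\geq1$
\begin{equation}\label{eq:walks}
\sum_{x_1,\ldots,x_q}\pi(x_0,\ldots,x_q)\left(\frac{x_0}{x_q}\right)^\theta
\leq\sum_{\sigma,\sigma'}g_\sigma(\theta)\left(M(\theta)^{q-1}\right)_{\sigma\sigma'}
=O(\lambda(\theta)^q).
\end{equation}
The constant is uniform for $\theta$ in a compact set. This proves (a).
Since $\gamma<1/2$, we have $\kappa(z,y)=O((zy)^{-1/2})$. So
$W_q(x,y)=O(\sum_zW_{q-1}(x,z)(zy)^{-1/2})$, and (b) follows from (a)
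with $\theta=1/2$.

If $\delta=0$, then $\gamma=1/2$ and
\begin{equation}\label{eq:rankone}
\pi(x_0,\ldots,x_q)=\frac{e^{O(q)}}{\sqrt{x_0x_q}\,x_1\cdots x_{q-1}}.
\end{equation}
Summing over the inner vertices gives (b).
\end{proof}

\subsection{Expected Number of Shortcuts}
Call a path of $G_n$ \emph{unique} if it is the only geodesic between
its ends. A \emph{detour} of a path $P$ is a path joining two vertices
of $P$ and having no edge and no inner vertex in $P$. It is a
\emph{shortcut} if it is no longer than the part of $P$ between its
ends.

A path $P$ of $G_n$ that is not unique has a shortcut in $G_n$. To see
this, take another path $P'$ with the same ends and $|P'|\leq|P|$, and
cut it at the vertices of $P$. Each piece is an edge of $P$ or a
detour, and at least one is a detour. The distances along $P$ between
the ends of the pieces sum to at least $|P|$, so some detour is a
shortcut.

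Fix $0<a\leq1$, a sequence of vertices $i=i(n)=n^{1-a+o(1)}$ and a small
$\epsilon\in(0,a/4)$. Let
\[
T=\lceil in^\epsilon\rceil,\qquad I=[in^{2\epsilon},2in^{2\epsilon}].
\]
An \emph{arm} is a possible path $x_0=i,x_1,\ldots,x_r$, with $r\geq1$,
in which every tail exceeds $T$. We consider non-empty families
$\A_1,\A_2$ of arms of length $O(\log n)$, each arm having a bounded
number of vertices in $[T]$. Let $Z_h$ be the total weight of $\A_h$.
The pair of families is \emph{suitable} if $x_1\in I$ for every arm of
$\A_1$, and there is $c>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(A1)] If $h\in\{1,2\}$ and $P_0$ is a path from $i$ with at least
one edge, then
\[
\sum_{P\in\A_h:\ P\text{ begins with }P_0}\omega(P\setminus P_0)\leq n^{-c}Z_h.
\]
\item[(A2)] Let $P$ be an arm of either family, or the union of an arm
from each family that meet only at $i$. Then
\[
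\Pr(P\subset G_n\text{ and $P$ is not unique})\leq n^{-c}\omega(P).
\]
\end{enumerate}

\begin{lemma}\label{le:short}
Let $\delta\geq0$. Then (A2) holds if there is $c'>0$ such that every
arm satisfies $\nu_n^k\leq n^{-c'}\sqrt{x_k}$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be distinct vertices of $P$, at distances $k$ and $l$
from $i$ along $P$. A shortcut between them has length at most $k+l$.
By Lemma~\ref{le:paths}(b), these shortcuts have total weight
$O(\nu_n^{k+l}/\sqrt{xy})$. This is $O(n^{-c'})$, since at least one of
$k,l$ is positive. There are $O((\log n)^2)$ choices of $x$ and $y$, so
the result follows from Lemma~\ref{le:weight}(b) and~\eqref{eq:glue}.
\end{proof}

For $\delta<0$ we need a truncated first moment, in the spirit
of~\cite{DMM}. In this case $\gamma>1/2$. Let
$\rho=(1-\gamma)/\gamma\in(0,1)$, so that $\gamma(1+\rho)=1$. The
\emph{level} of a vertex $x$ is $\ell(x)=\log(n/x)/\log n\in[0,1]$.

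\begin{lemma}\label{le:shortneg}
Let $\delta<0$, and fix integers $j,j'\geq0$ and $c>0$. There is $c'>0$
with the following property for large $n$. Let $x,y$ be distinct
vertices of a possible path $P$ of bounded length, such that
\begin{equation}\label{eq:reach}
\ell(x)\rho^{-j}+\ell(y)\rho^{-j'}\leq1+\rho-c.
\end{equation}
Then the probability that $G_n$ contains $P$ and a detour from $x$ to
$y$ of length at most $2j+2j'+3$ is at most $n^{-c'}\omega(P)$.
\end{lemma}
\begin{proof}
Let the detour $Q$ have vertices $z_0=x,\ldots,z_q=y$. Define $E_k$ by
\[
n^{E_k}=\prod_{l=1}^kD\kappa(z_{l-1},z_l)z_l .
\]
Then $E_k-E_{k-1}$ equals $\gamma(\ell(z_{k-1})-\ell(z_k))$ if the
level falls at step $k$, and $(1-\gamma)(\ell(z_{k-1})-\ell(z_k))$ if
it rises. Primes will denote quantities computed from the other end of
$Q$.

Fix a small $\xi>0$. The first $k$ edges of $Q$ have weight
$O(n^{E_k}/(z_1\cdots z_k))$. So the initial segments with $E_k<-\xi$
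have total weight at most $n^{-\xi+o(1)}$. By
Lemma~\ref{le:weight}(b) and~\eqref{eq:glue}, the probability that
$G_n$ contains $P$ and one of these segments is at most
$n^{-\xi+o(1)}\omega(P)$. The same holds at $y$. It remains to consider
those $Q$ for which $E_k,E'_k\geq-\xi$ for all $k$.

For such a detour let
\[
U_k=E_k+\xi+\gamma\ell(z_k),\qquad V_k=E_k+\xi+(1-\gamma)\ell(z_k).
\]
Then $\rho U_k\leq V_k\leq U_k$, and each step leaves either $U$ or $V$
unchanged. In both cases $V_{k+1}\leq U_k$ and $U_{k+1}\leq V_k/\rho$.
Hence $U_{k+2}\leq U_k/\rho$, and
$U_0,U_1\leq\gamma\ell(x)+\xi/\rho$. Applying this at both ends gives
\begin{align*}
U_k&\leq\gamma\ell(x)\rho^{-j}+O(\xi)&&\text{for }k\leq2j+1,\\
V'_k&\leq\gamma\ell(y)\rho^{-j'}+O(\xi)&&\text{for }k\leq2j'+2.
\end{align*}
Take $k=\min\{q,2j+1\}$, so that $q-k\leq2j'+2$. Splitting $Q$ at
$z_k$, we have
\[
\omega(Q)=O\left(\frac{n^{E_k+E'_{q-k}+\ell(z_k)-1}}{z_1\cdots z_{q-1}}\right).
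\]
By~\eqref{eq:reach}, the exponent is at most
$U_k+V'_{q-k}-1\leq-\gamma c+O(\xi)$. If $\xi$ is small enough, these
detours therefore have total weight at most $n^{-\gamma c/2}$. Another
application of Lemma~\ref{le:weight}(b) and~\eqref{eq:glue} completes
the proof.
\end{proof}

\subsection{Expected Number of Arms}
We now construct a suitable pair of families for each sign of $\delta$.

\paragraph{The case $\delta>0$.}
Here the logarithm of the label drifts upwards at a constant speed
along each arm. Let $\theta$ be a minimiser in~\eqref{eq:F}, and put
\[
\lambda=\lambda(\theta),\qquad\mu=2a\log\nu,\qquad
r=\left\lfloor\left(1-\frac{3\epsilon}a\right)\frac{\log n}{2\log\nu}\right\rfloor,
\qquad z_k=in^{2\epsilon}e^{\mu k}.
\]
Then $z_r=n^{1-\epsilon+o(1)}$. Let $\A_1=\A_2$ consist of all possible
paths of length $r$ from $i$ such that $x_1\in I$ and
\begin{equation}\label{eq:tube}
|\log(x_k/z_k)|\leq(\log n)^{2/3}\qquad\text{for }1\leq k\leq r.
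\end{equation}
For large $n$, this condition implies that $T<x_k\leq n$.

We find the weight of this family by an exponential change of measure.
Let $(\phi_-,\phi_+)$ be a positive right eigenvector of $M(\theta)$.
Consider the Markov chain which moves from $(x,\sigma)$ to
$(y,\sigma')$ with probability
\[
\frac{\phi_{\sigma'}}{\lambda\phi_\sigma}\,\chi_{\sigma\sigma'}\,\kappa(x,y)(x/y)^\theta,
\]
where $y\neq x$ is any positive integer and $\sigma'$ is the sign of
$y-x$. By~\eqref{eq:step} these probabilities sum to at most one. The
chain dies with the remaining probability, which is
$O(x^{\gamma+\theta-1})$.

Start the chain at $(x_1,+)$ with $x_1\in I$, and let $x_2,x_3,\ldots$
be its later positions. For small $|u|$, we use~\eqref{eq:walks} at
$\theta-u$ and then Lemma~\ref{le:F} to obtain
\[
\E{(x_k/x_1)^u;\ \text{alive at time }k}
=O\left(\left(\frac{\lambda(\theta-u)}{\lambda}\right)^k\right)
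=O\left(e^{\mu uk+O(u^2k)}\right).
\]
Take $u=\pm(\log n)^{-1/2}$ and apply Markov's inequality. The
probability that the chain visits a position violating~\eqref{eq:tube}
is $O(r\exp(-(\log n)^{1/6}))$. The probability that it dies while
obeying~\eqref{eq:tube} is $O(rT^{\gamma+\theta-1})$. Furthermore
$\kappa(x,y)(x/y)^\theta\leq1/(Dy)$, so the probability that it repeats
a position while obeying~\eqref{eq:tube} is $O(r^2/T)$. Therefore, with
probability $1-o(1)$, the sequence $i,x_1,\ldots,x_r$ is the vertex
sequence of an arm in the family.

The chain follows a given sequence with probability
\[
\Theta\left(\lambda^{-r}\left(\frac{x_1}{x_r}\right)^\theta
\frac{\pi(i,x_1,\ldots,x_r)}{\kappa(i,x_1)}\right).
\]
By~\eqref{eq:tube} we have $x_r/x_1=n^{o(1)}e^{\mu r}$. Also
$\sum_{x\in I}\kappa(i,x)=\Theta(n^{2\gamma\epsilon})$ and
$\lambda e^{\theta\mu}=\nu^{F(a)}$. Hence
\[
Z_1=Z_2=n^{2\gamma\epsilon+o(1)}(\lambda e^{\theta\mu})^r
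=n^{2\gamma\epsilon+(1-3\epsilon/a)F(a)/2+o(1)}.
\]

If $P_0$ has length $k$, then Lemma~\ref{le:paths}(a)
and~\eqref{eq:tube} bound the sum in (A1) by
$n^{o(1)}(\lambda e^{\theta\mu})^{r-k}\leq n^{-2\gamma\epsilon+o(1)}Z_1$.
So (A1) holds. The ratio $\nu^k/\sqrt{z_k}$ is monotone in $k$, and it
is at most $n^{-\epsilon+o(1)}$ at both $k=0$ and $k=r$. So (A2)
follows from Lemma~\ref{le:short}.

\paragraph{The case $\delta=0$.}
Let $r=\lfloor(1/2-\epsilon)\log n/\log\log n\rfloor$. Then
$e^{O(r)}=n^{o(1)}$, and both $(\log n)^r$ and $\nu_n^r$ equal
$n^{1/2-\epsilon+o(1)}$. Let $\A_1=\A_2$ consist of all possible paths
of length $r$ from $i$ such that $x_1\in I$ and
$x_2,\ldots,x_r>n^{1-\epsilon}$.

Sum~\eqref{eq:rankone} over this family. The vertex $x_1$ contributes
$\Theta(1)$, each of $x_2,\ldots,x_{r-1}$ contributes $\Theta(\log n)$,
and $x_r$ contributes $\Theta(\sqrt n)$. These estimates are unaffected
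by excluding the at most $r$ vertices already used. Hence
\[
Z_1=Z_2=(n/i)^{1/2}n^{1/2-\epsilon+o(1)}=n^{(1+a)/2-\epsilon+o(1)}.
\]

For $k\geq1$ we have $x_k\geq in^{2\epsilon}$. So
Lemma~\ref{le:paths}(b) bounds the sum in (A1) by
$O(\nu_n^r\sqrt{n/x_k})\leq n^{-\epsilon+o(1)}Z_1$. Moreover
$\nu_n/\sqrt{x_1}\leq n^{-\epsilon+o(1)}$, and
$\nu_n^k/\sqrt{x_k}\leq n^{-\epsilon/2+o(1)}$ for $k\geq2$. So (A2)
again follows from Lemma~\ref{le:short}.

\paragraph{The case $\delta<0$.}
As in~\cite{DHH}, we use paths that alternate between old vertices and
young vertices joining them. Let $p\geq0$ be the integer for which
$A=a\rho^{-p}$ lies in $(\rho,1]$. Let $B=1+\rho-A-\epsilon$, and fix
an integer $K$ with $\rho^K\leq\epsilon$. Define
\[
\ell_k=\begin{cases}(a-2\epsilon)\rho^{-k}&\text{if }-K\leq k\leq p,\\
B\rho^{k-p-1}&\text{if }p<k\leq p+1+K.\end{cases}
\]
If $\epsilon$ is small, then all these numbers lie in $(0,1)$ and
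$\rho B\leq\ell_p$. Let $L_k=[n^{1-\ell_k},2n^{1-\ell_k}]$ and
$L_*=(n/2,n]$. The two families consist of all possible paths from $i$
whose further vertices lie successively in the following sets:
\begin{align*}
\A_1&:\quad I,\ L_*,\ L_{-1},\ L_*,\ \ldots,\ L_{-K},\ L_*;\\
\A_2&:\quad L_*,\ L_1,\ L_*,\ L_2,\ \ldots,\ L_{p+1+K},\ L_*.
\end{align*}
Up to $o(1)$, the vertex $i$ and the sets $I$, $L_k$, $L_*$ have levels
$a$, $\ell_0$, $\ell_k$, $0$ respectively. Every tail lies in $I$ or
$L_*$, and so exceeds $T$.

Suppose that $x$ has level $\ell$ and the next set has level $\ell'$.
Even after excluding vertices already used, the sum of $\kappa(x,y)$
over that set is $n^{\gamma(\ell-\ell')+o(1)}$ if $\ell'<\ell$, and
$n^{(1-\gamma)(\ell-\ell')+o(1)}$ otherwise. Adding these exponents and
using $2\gamma-1=\gamma(1-\rho)$, we find
\begin{align*}
\log_nZ_1&=\gamma a+\gamma(1-\rho)\sum_{k<0}\ell_k+o(1)=a-O(\epsilon),\\
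\log_nZ_2&=\gamma a+\gamma(1-\rho)\sum_{k>0}\ell_k+o(1)
=\gamma(A+B)-O(\epsilon)=1-O(\epsilon).
\end{align*}

The sum in (A1) is at most $n^{-E+o(1)}Z_h$, where $E$ is the sum of
the exponents of the steps of $P_0$. A step into $L_*$ has positive
exponent. Two steps from level $\ell$ to level $\ell'$ through $L_*$
contribute $\gamma(\ell-\rho\ell')$, which is non-negative for our
choice of levels. The first step in $\A_1$ contributes
$2\gamma\epsilon$. In $\A_2$, starting from level $a$ in place of
$\ell_0$ adds the same amount. Hence $E\geq2\gamma\epsilon$, and (A1)
holds.

For (A2), we consider shortcuts between each pair of vertices $x,y$ of
$P$. If one of them, say $x$, lies in $L_*$, then
Lemma~\ref{le:shortneg} applies with $j=|P|$ and $j'=0$. If they are
$i$ and its neighbour $x_1\in I$, then a shortcut is a parallel edge,
and its weight is $O(\kappa(i,x_1))=O(n^{-2\epsilon(1-\gamma)})$.

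For the other pairs, give index $k$ to the vertex chosen from $L_k$,
and index $0$ to both $i$ and its neighbour in $I$. Let $x$ and $y$
have indices $k<l$. Their distance along $P$ is at most $2(l-k)+1$, so
it is enough to satisfy~\eqref{eq:reach} with $j+j'=l-k-1$. A vertex of
index $k\leq p$ has level at most $A\rho^{p-k}+o(1)$. Unless it is $i$,
its level is smaller than this by a positive constant. Ignoring terms
that are $o(1)$, there are three cases.
\begin{itemize}
\item If $k\leq p<l$, take $j=p-k$. The left side of~\eqref{eq:reach}
is at most $A+B=1+\rho-\epsilon$.
\item If $l\leq p$, take $j'=0$. One of $x,y$ is not $i$, so the left
side is smaller by a positive constant than
$(1+\rho)A\rho^{p-l}\leq1+\rho$.
\item If $k>p$, take $j=0$. The left side is at most
$(1+\rho)B<1+\rho$.
\end{itemize}
This proves (A2).

\medskip
Together the three constructions give the following result.

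\begin{proposition}\label{pr:arms}
Let $0<a\leq1$ and $i=n^{1-a+o(1)}$. There is a constant
$C=C(m,\delta,a)$ such that, for every sufficiently small $\epsilon>0$,
there is a suitable pair of families with
$Z_1Z_2\geq n^{F(a)-C\epsilon}$ for large $n$.
\end{proposition}

\section{Concentration of the number of geodesics}\label{sec:conc}
\subsection{Geodesics Through a Given Vertex}
The degree of $i$ is not concentrated, so we should not expect the
number of arms to be concentrated either. We remove this fluctuation by
conditioning on $G_T$. We also count only unique paths, because two of
these from $i$ always form a tree, and this keeps the second moment
simple.

\begin{proposition}\label{pr:lower}
Let $0<a\leq1$, $i=n^{1-a+o(1)}$ and $\eta>0$. Whp there is an edge $e$
with head $i$ such that, for every routing, both $b(i)$ and $b(e)$ are
at least $n^{F(a)-\eta}$.
\end{proposition}
\begin{proof}
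Take the families of Proposition~\ref{pr:arms}. Call an arm
\emph{regular} if all its vertices in $[T]$ are $T$-regular. This is
determined by $G_T$. Let $S$ be a regular arm or the union of two. A
vertex $v\leq T$ of in-degree $k$ contributes a factor
$\Theta((w_T(v)(v/T)^\gamma)^k)$ to $\omega_T(S)/\omega(S)$, and every
other vertex contributes a factor one. Hence
$\omega_T(S)=n^{o(1)}\omega(S)$.

By Lemma~\ref{le:regular}, the irregular arms of $\A_h$ have expected
total weight $o(Z_h)$. Let $Y_h$ be the sum of $\omega_T(P)$ over the
regular arms $P\in\A_h$. Then whp
\begin{equation}\label{eq:good1}
Y_h=n^{o(1)}Z_h\quad(h=1,2),\qquad w_T(i)\geq n^{\gamma\epsilon}/\log n.
\end{equation}

Let $B_h$ count the arms of $\A_h$ that are present but not unique. Let
$B_{12}$ count the pairs in $\A_1\times\A_2$ that meet only at $i$ and
whose union is present but not unique. By (A2) and Markov's inequality,
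whp
\begin{equation}\label{eq:good2}
\E{B_h\mid G_T}\leq n^{-c/2}Z_h,\qquad\E{B_{12}\mid G_T}\leq n^{-c/2}Z_1Z_2.
\end{equation}

Fix $G_T$ satisfying~\eqref{eq:good1} and~\eqref{eq:good2}. Call an arm
\emph{good} if it is regular, present and unique, and let $X_h$ be the
number of good arms in $\A_h$. Lemma~\ref{le:weight}(a)
and~\eqref{eq:good2} give
\[
\E{X_h\mid G_T}=(1+o(1))Y_h.
\]

Every subpath of a unique path is unique. So two good arms $P$ and $P'$
meet exactly in a common initial segment $P_0$. Let $X_{hh'}$ be the
number of pairs of good arms in $\A_h\times\A_{h'}$ for which $P_0$ has
at least one edge. By Lemma~\ref{le:weight}(a) and~\eqref{eq:glue}, a
pair of regular arms meeting in this way is present with conditional
probability at most $n^{o(1)}\omega(P)\omega(P'\setminus P_0)$. Given
$P$, there are $O(\log n)$ choices for $P_0$. So (A1) gives
\begin{equation}\label{eq:overlap}
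\E{X_{hh'}\mid G_T}\leq n^{-c+o(1)}Z_hZ_{h'}=o(Y_hY_{h'}).
\end{equation}
If instead $P$ and $P'$ meet only at $i$, then $i$ is the head of one
edge of each, and
\[
\omega_T(P\cup P')=\left(1+\frac1{w_T(i)}\right)\omega_T(P)\omega_T(P').
\]
Therefore $\E{X_h^2\mid G_T}\leq(1+o(1))Y_h^2$. By Chebyshev's
inequality, $X_h/Y_h\to1$ in probability.

The number of pairs in $\A_1\times\A_2$ that meet only at $i$ and form
a unique path is at least $X_1X_2-X_{12}-B_{12}$. By~\eqref{eq:good2}
and~\eqref{eq:overlap}, whp this is at least
\[
Y_1Y_2/2\geq n^{F(a)-C\epsilon-o(1)}.
\]
By uniqueness, different pairs have different ordered pairs of ends,
and every routing sends a full unit of traffic along each of these
paths. This gives the bound on $b(i)$.

Each of the paths contains an edge from $I$ to $i$. By
Lemma~\ref{le:regular}, applied at time $\lfloor2in^{2\epsilon}\rfloor$,
whp there are at most $n^{2\epsilon}$ such edges. One of them therefore
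lies on at least $n^{F(a)-(C+2)\epsilon-o(1)}$ of the paths. It remains
to choose $\epsilon<\eta/(C+2)$.
\end{proof}

\subsection{A Uniform Upper Bound}
In this subsection $\delta>0$. To bound the $k$th largest load we must
allow for young vertices that happen to lie close to very old ones. We
show that this is the only way for a load to be unusually large.

Fix $\theta\in(\gamma,1/2]$ and $\epsilon>0$. Let
$\lambda=\lambda(\theta)$ and $r_*=\lfloor(1+\epsilon)\log_\nu n\rfloor$.
For a path $P$ with vertices $x_0,\ldots,x_r$, where $r\geq0$, let
\[
H(P)=\max_{0\leq k\leq r}\nu^{-k}\sqrt{n/x_k},
\]
so that $1\leq H(P)\leq\sqrt n$. For each vertex $v$, choose a
breadth-first search tree of $G_n$ rooted at $v$, and let $P_{vu}$ be
its path from $v$ to $u$. Let $X(v,r,y)$ be the number of vertices $u$
at distance $r$ from $v$ such that $H(P_{vu})\leq y$.

\begin{lemma}\label{le:sphere}
Whp $X(v,r,y)\leq n^\epsilon y^{2\theta}\lambda^r$ for all $v\in[n]$,
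all $r\leq r_*$ and all powers of two $y\in[1,2\sqrt n]$.
\end{lemma}
\begin{proof}
Fix an integer $q>2/\epsilon$. Then $X(v,r,y)^q$ is at most the number
of $q$-tuples of paths of $G_n$ that start at $v$, have length $r$,
satisfy $H\leq y$, and whose union is a tree. This tree has bounded
degrees and $O(\log n)$ edges.

Build the tree one path at a time, starting from the single vertex $v$.
A new path follows the existing tree to a vertex $x$, at depth $k$ say,
and then avoids it. There are $O(\log n)$ choices for $x$, and
$\sqrt{n/x}\leq y\nu^k$. By Lemma~\ref{le:paths}(a), the possible
continuations from $x$ have total weight
\[
O\left(\lambda^{r-k}(n/x)^\theta\right)
=O\left(y^{2\theta}\lambda^r(\nu^{2\theta}/\lambda)^k\right)
=O(y^{2\theta}\lambda^r),
\]
because $\nu^{2\theta}\leq\nu\leq\lambda$. By~\eqref{eq:glue} and
Lemma~\ref{le:weight}(b),
\[
\E{X(v,r,y)^q}\leq n^{o(1)}(y^{2\theta}\lambda^r)^q.
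\]
So each of the $n^{1+o(1)}$ inequalities in the lemma fails with
probability at most $n^{-q\epsilon+o(1)}=O(n^{-2})$.
\end{proof}

For a vertex $v$, let $\Phi(v)$ be the maximum of $H(P)H(P')$ over
paths $P,P'$ of $G_n$ that start at $v$, have length at most $r_*$ and
meet only at $v$. For an edge $e$, define $\Phi(e)$ in the same way,
using vertex-disjoint paths that start at the two ends of $e$.

\begin{proposition}\label{pr:upper}
Let $\delta>0$. Uniformly in $v$,
\[
\E{\Phi(v)}\leq\frac{n^{1+o(1)}}v,\qquad\text{and}\qquad
\mathbf{E}\Big[\sum_e\Phi(e)\Big]\leq n^{1+o(1)}.
\]
Moreover whp, for every routing and every vertex or edge $f$,
\[
b(f)\leq n^{3\epsilon}\,\Phi(f)^{2\theta}\lambda^{r_*}.
\]
\end{proposition}
\begin{proof}
Cut each of the two paths where the maximum defining $H$ is attained,
and bound the maximum over pairs of paths by a sum. By
Lemma~\ref{le:weight}(b) and~\eqref{eq:glue},
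\[
\E{\Phi(v)}\leq n^{o(1)}\Big(\sum_{k\leq r_*}\sum_x\nu^{-k}W_k(v,x)\sqrt{n/x}\Big)^2.
\]
By Lemma~\ref{le:paths}(a) with exponent $1/2$, this is at most
$n^{1+o(1)}/v$. In the same way
\[
\mathbf{E}\Big[\sum_e\Phi(e)\Big]\leq n^{o(1)}\sum_{v<v'}\kappa(v,v')\frac n{\sqrt{vv'}}
\leq n^{1+o(1)}\sum_{v<v'}\frac1{vv'}=n^{1+o(1)}.
\]

By Theorem~\ref{th:diam}, we may assume that $\diam(G_n)\leq r_*$ and
that the conclusion of Lemma~\ref{le:sphere} holds. Suppose that some
geodesic from $u$ to $u'$ passes through $v$. Then $P_{vu}$ and
$P_{vu'}$ together form a walk of minimum length between $u$ and $u'$.
So they meet only at $v$, and their lengths satisfy $r+r'\leq r_*$.
Round $H(P_{vu})$ and $H(P_{vu'})$ up to powers of two $y$ and $y'$.
Then $yy'\leq4\Phi(v)$. Hence
\[
b(v)\leq\sum_{r+r'\leq r_*}\ \sum_{yy'\leq4\Phi(v)}X(v,r,y)X(v,r',y')
=O\left((\log n)^4n^{2\epsilon}\Phi(v)^{2\theta}\lambda^{r_*}\right).
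\]
If a geodesic from $u$ to $u'$ crosses an edge $e$ from $v$ to $v'$,
then $P_{vu}$, $e$ and $P_{v'u'}$ form a geodesic. The same calculation
applies to each of the two directions of $e$.
\end{proof}

\section{The load spectrum}\label{sec:final}
We are now ready for the main theorem.

\begin{theorem}\label{th:main}
Let $m\geq2$ and $\delta>-m$, and let $F$ be given by~\eqref{eq:F}. Let
$0<a\leq1$ and $\eta>0$, and let $k=k(n)=n^{1-a+o(1)}$ be a positive
integer.
\begin{enumerate}
\item[(a)] Whp, for every routing on $G_n$, the $k$th largest vertex
load and the $k$th largest edge load both lie between $n^{F(a)-\eta}$
and $n^{F(a)+\eta}$.
\item[(b)] For any invariant routing rule, whp the load of vertex $k$
lies between $n^{F(a)-\eta}$ and $n^{F(a)+\eta}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with the lower bounds. The one in (b) is
Proposition~\ref{pr:lower}. That proposition holds for every sequence
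$i(n)$ with $k\leq i\leq3k$, so its failure probability is $o(1)$
uniformly over this range. By Markov's inequality, whp its conclusion
holds for at least $k$ of these vertices. The edges that it provides
have different heads and so are distinct. This gives the lower bounds
in (a).

For the upper bounds, suppose first that $\delta>0$. Apply
Proposition~\ref{pr:upper} with $\theta$ a minimiser in~\eqref{eq:F}.
The expected number of vertices and edges $f$ with
$\Phi(f)>n^{a+\epsilon}$ is at most $n^{1-a-\epsilon+o(1)}=o(k)$, so
whp there are fewer than $k$ of them. Also
$\Pr(\Phi(k)>n^{a+\epsilon})\leq n^{-\epsilon+o(1)}$. Whp every $f$
with $\Phi(f)\leq n^{a+\epsilon}$ satisfies
\[
\log_nb(f)\leq3\epsilon+2\theta(a+\epsilon)+(1+\epsilon)\frac{\log\lambda(\theta)}{\log\nu}
\leq F(a)+6\epsilon.
\]
Taking $\epsilon=\eta/6$ proves both upper bounds.

Now suppose that $\delta\leq0$. Let $\mathcal D$ be the event that
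$\diam(G_n)\leq20\log n$, which holds whp by Lemma~\ref{le:diam}. On
$\mathcal D$, the vertex loads and the edge loads each sum to at most
$20n^2\log n$. So the $k$th largest of each is at most
$20n^2(\log n)/k=n^{1+a+o(1)}$. This proves (a).

The upper bound in (b) is trivial when $a=1$, so let $a<1$. We use the
invariance of the model under admissible relabellings, an idea that
appears in~\cite{LMS}. Let $J=\lfloor k/\log n\rfloor$, and let
$\mathcal E$ be the event that every edge with tail $k$ has head less
than $k-J$. Lemma~\ref{le:weight}(a) with $T=k-J-1$ shows that
$\mathcal E$ fails with probability $O(J/k)=o(1)$.

Fix $j$ with $k-J\leq j<k$. Given an outcome in $\mathcal E$, give the
label $j$ to vertex $k$ and increase the labels $j,\ldots,k-1$ by one.
Every edge still points to a smaller label and $G_2$ is unchanged, so
this is an injective map into the set of outcomes. Apply
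Lemma~\ref{le:exact} with $T=2$ and every slot used. It shows that the
probability of an outcome depends only on the multiset of in-degrees of
$G_n\setminus G_2$. So the map preserves probabilities. The routing
rule is invariant, and hence for every $x>0$
\[
\Pr(b(k)>x,\ \mathcal D,\ \mathcal E)\leq\Pr(b(j)>x,\ \mathcal D).
\]
On $\mathcal D$, at most $20n^2(\log n)/x$ vertices have load greater
than $x$. Averaging over the $J$ values of $j$ gives
\[
\Pr(b(k)>x,\ \mathcal D,\ \mathcal E)\leq\frac{20n^2\log n}{Jx}.
\]
For $x=n^{1+a+\eta}$ the right side tends to zero.
\end{proof}

Since $F$ is continuous and strictly increasing, the theorem can be
read as a statement about the distribution of the loads. In the
following corollary the terms $o(1)$ tend to zero in probability.

\begin{corollary}\label{co:main}
For any routing, the maximum vertex load and the maximum edge load of
$G_n$ are both $n^{F(1)+o(1)}$. For $1<x<F(1)$, the number of vertices
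with load at least $n^x$ is $n^{1-F^{-1}(x)+o(1)}$, and the same is
true of edges. In particular, the load exponent is $2$ when
$\delta\leq0$, and there is no load exponent when $\delta>0$.
\end{corollary}
\begin{proof}
The first statement is the case $k=1$ of Theorem~\ref{th:main}(a). For
the second, apply the theorem with $k=\lceil n^{1-a}\rceil$ for values
of $a$ just above and just below $F^{-1}(x)$. A load exponent $\zeta$
exists precisely when $F(a)=1+a/(\zeta-1)$ for all $a$, so the last
statement follows from~\eqref{eq:F} and Lemma~\ref{le:F}.
\end{proof}

\section{Conclusion}
The loads in a preferential attachment graph change character at the
Barab\'asi--Albert model. By Lemma~\ref{le:regular}, vertex
$k=n^{1-a+o(1)}$ whp has degree $d=n^{\gamma a+o(1)}$. So the relation
$b=n^{1+o(1)}d^{\tau-1}$ predicted in~\cite{NS} holds if and only if
$\tau\leq3$. In this range the load exponent is universal, as
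conjectured in~\cite{Goh01}, but its value is $2$ and the maximum load
is $n^{2-o(1)}$.

For $\tau>3$, the slope $F'(0)=1$ still corresponds to the exponent
$2$, but the distribution becomes steeper at larger loads. The maximum
load is polynomially smaller than $n^2$. For example, when $m=\delta=2$
its exponent is $F(1)\approx1.94$.

In this range the degree exponent does not determine the answer. With
$\tau$ and $\theta$ fixed, $\lambda(\theta)$ lies between half the
trace of $M(\theta)$ and the whole trace, so it is of order $m$. Hence
$F(a)\to1+2a/(\tau-1)$ as $m\to\infty$, while by Lemma~\ref{le:F} it is
strictly larger for every $m$.

Our estimates hold up to factors $n^{o(1)}$. They do not give a
limiting distribution for the load of a typical vertex, which was found
for the tree in~\cite{BR04}, and we leave that question open for
$m\geq2$.

\end{document}
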